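\documentclass[amsmath,amssymb,twocolumn,prd,nofootinbib]{revtex4}

\begin{document}

\title{Thermodynamics of dark energy interacting with quantum dark matter and radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the generalized second law on the apparent horizon of a Friedmann-Robertson-Walker universe without assigning a temperature to its contents. Dark matter and radiation are quantum fields in an arbitrary homogeneous and isotropic state, their masses and mixings depend arbitrarily on the dark energy, and their entropy is the renormalized von Neumann entropy. The geometry need not be close to de Sitter. If $\rho+p$ is positive and falls at least as fast as $a^{-n}$, and the matter entropy is small compared with the horizon entropy, then in a flat or open universe the total entropy grows at no less than $n/(n+1)$ times the rate of the horizon entropy, up to explicit small corrections. The constant is optimal for $2<n\leq4$. We also obtain the bound for a closed universe, where the law can fail if the curvature is large.
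\end{abstract}

\maketitle

\section{Introduction}

Supernova distances show that the cosmic expansion is speeding up \cite{sn}. If the responsible component is dynamical, it can exchange energy with dark matter \cite{coupled} and with radiation \cite{Cruz}. Couplings of this kind have been proposed as a way to ease the coincidence problem. One test they must pass is the generalized second law: the entropy of the horizon plus that of the enclosed matter should not decrease. This test is now also used to select among dark energy models \cite{selection}.

Jamil, Saridakis and Setare \cite{JSS} applied it to dark energy coupled to both other components. They gave each fluid the temperature $T_h=1/(2\pi r_A)$ of the apparent horizon and took its entropy from the Gibbs relation. In units $8\pi G=\hbar=1$ they found
\begin{equation}
\dot S_{tot}=4\pi^2r_A^6H(\rho+p)^2\geq0
\label{old}
\end{equation}
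for every interaction and spatial curvature (see also \cite{Karami}). The equilibrium assumption is essential to this argument. However, radiation cannot satisfy it, and the microwave background is about thirty orders of magnitude hotter than the horizon \cite{Mimoso}. When the fluids are given their own temperatures, the law turns into a condition on those temperatures or on heat transfer coefficients \cite{noneq}. Moreover, a fluid entropy loses its meaning once the thermal wavelength exceeds the horizon radius.

A microscopic treatment should use the von Neumann entropy. Wall \cite{Wall} proved the law in this form for causal horizons, to leading order in the backreaction on a stationary background. Hollands, Wald and Zhang \cite{HWZ} treated apparent horizons, again perturbatively and with a modified matter entropy; their horizon entropy was carried over to de Sitter space in \cite{Zhao}. Bousso and Engelhardt \cite{BE} proposed a law for general cosmologies, which rests on the unproven quantum focusing conjecture \cite{QFC}. Recently the vacuum entropy inside the apparent horizon was used to formulate a quantum Clausius relation \cite{Gong}. To our knowledge, no derivation covers the apparent horizon with massive quantum matter and a geometry far from de Sitter.

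Here we give one. We take from \cite{Wall} the comparison with a vacuum defined on a null surface, and from \cite{CTT1,CTT2} the use of the conformal vacuum on a light cone as a reference for a massive theory. We also use the quantum null energy condition, whose light-cone form is discussed in \cite{cone}. The new step is to resolve the motion of the horizon into two null directions and to bound the loss of entropy along each by the growth of the horizon area.

The paper is arranged as follows. Section \ref{model} sets up the interacting model. Section \ref{cones} expresses the entropy of the fields in terms of light-cone data. In section \ref{gsl} we derive the second law and examine its limits, and section \ref{concl} collects the results.

\section{Dark energy interacting with quantum dark matter and radiation}
\label{model}

We write the metric as
\begin{equation}
ds^2=-dt^2+a^2(t)\left[d\chi^2+h^2(\chi)\,d\Omega_2^2\right],
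\end{equation}
with $h=\chi,\sin\chi,\sinh\chi$ for $k=0,1,-1$, and denote the areal radius by $r=ah$. The semiclassical Friedmann equations are
\begin{equation}
H^2+\frac{k}{a^2}=\frac{\rho}{3},\qquad
\dot H-\frac{k}{a^2}=-\frac{\rho+p}{2},
\end{equation}
where $\rho$ and $p$ are total expectation values, vacuum polarization included. We assume that $H>0$ and $\rho>0$, and that the solution extends to $t=\infty$.

The derivatives along outgoing and ingoing radial light rays are $D_\pm=\partial_t\pm a^{-1}\partial_\chi$, so $D_\pm r=Hr\pm h'$. The apparent horizon is the sphere with $D_-r=0$, and its radius is $r_A=\sqrt{3/\rho}$ \cite{Bak}. Define
\begin{equation}
\epsilon=\frac32\Big(1+\frac p\rho\Big),\qquad
\Omega=\frac{\rho}{3H^2}=\frac{1}{H^2r_A^2}.
\end{equation}
Then $\dot r_A=\epsilon Hr_A$, and the area entropy $S_A=8\pi^2r_A^2$ obeys
\begin{equation}
\dot S_A=2\epsilon HS_A=8\pi^2Hr_A^4(\rho+p).
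\label{SA}
\end{equation}
Since $h'=Hr_A$ on the horizon, its comoving position satisfies $a\dot\chi_A=\epsilon-1$. The time derivative following the horizon is therefore
\begin{equation}
\frac{d}{dt}=\frac\epsilon2\,D_++\Big(1-\frac\epsilon2\Big)D_-.
\label{split}
\end{equation}

Dark energy is classical and has $(\rho+p)_{DE}\geq0$. It may be a cosmological constant or a field $\Phi(t)$ with any potential. The remaining matter is quantized, with Lagrangian
\begin{equation}
{\cal L}={\cal L}_{CFT}-\frac12\sum_i\left[(\nabla\phi_i)^2+\xi_iR\phi_i^2\right]-\frac12\phi^TM^2(\Phi)\phi .
\end{equation}
Here ${\cal L}_{CFT}$ is any unitary conformal theory, free or interacting, for example the photon field. The scalars $\phi_i$ describe dark matter (heavy fields) and further radiation (light fields). Their number, the couplings $\xi_i$ and the smooth symmetric matrix $M^2(\Phi)$ are arbitrary. Dark energy loses energy at the rate $Q'=\frac12\langle\phi^T(dM^2/dt)\phi\rangle$, and the off-diagonal entries of $M^2$ convert dark matter and radiation into each other.

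The state $\omega$ is homogeneous and isotropic. It may be mixed, non-thermal, non-Gaussian and entangled among the species. We ask only for regularity: the Hadamard form for the scalars, and finite renormalized entropies that are continuously differentiable in $t$ and $\chi$.

It is convenient to regard the scalars as conformally coupled, with mass matrix ${\cal M}^2=M^2+{\rm diag}(\xi_i-\frac16)R$. Let $T^c_{ab}$ be the stress tensor of the quantum fields obtained by varying the metric at fixed ${\cal M}^2$. For a null vector $\ell$ the full quantum stress tensor is
\begin{eqnarray}
T_{\ell\ell}&=&T^c_{\ell\ell}+(\ell^a\ell^b\nabla_a\nabla_b-R_{\ell\ell})f,\label{Tf}\\
f&=&-\sum_i\Big(\xi_i-\frac16\Big)\langle\phi_i^2\rangle .\nonumber
\end{eqnarray}
We renormalize so that the trace anomaly has no $\Box R$ or $\Box\,{\rm tr}{\cal M}^2$ term. Another choice of the finite $R^2$ and $R\,{\rm tr}{\cal M}^2$ counterterms only shifts $f$, and we include any such shift in $f$.

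In this scheme the conformal vacuum of the massless theory has $\rho_{vac}=\alpha\rho^2/(24\pi^2)$ \cite{BD}. The constant $\alpha>0$ is the Euler anomaly coefficient, to which each scalar contributes $1/360$. Energy conservation gives $(\rho+p)_{vac}=(2\alpha/S_A)(\rho+p)$. If $(\rho+p)_q$ denotes the rest of the quantum contribution, then
\begin{equation}
\rho+p\geq0\quad\Longrightarrow\quad(\rho+p)_q\leq\rho+p .
\label{qbound}
\end{equation}
Note that $(\rho+p)_q$ itself may be negative.

Along a radial light ray we use the affine parameter $d\lambda=a\,dt$, for which $R_{\ell\ell}=(\rho+p)/a^2$. We also introduce
\begin{equation}
dx=\frac{d\lambda}{r^2},\qquad \tau=\frac{r^6(\rho+p)}{a^2}.
\end{equation}
On an ingoing ray one may take $x=h'/h$, which tends to $\infty$ at the center. With subscripts denoting derivatives, the Raychaudhuri equation $r_{\lambda\lambda}=-\frac12R_{\ell\ell}\,r$ takes the equivalent forms
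\begin{equation}
rr_{xx}=2r_x^2-\frac\tau2,\qquad \Big(\frac1r\Big)_{xx}=\frac{\tau}{2r^3}.
\label{ray}
\end{equation}
We define $\tau_q$ like $\tau$, with $(\rho+p)_q$ in place of $\rho+p$, and we let $\tau_c$ be the part of $\tau_q$ that comes from $T^c_{\ell\ell}$. Equation (\ref{Tf}) reads
\[
\tau_q-\tau_c=r^2f_{xx}-2rr_xf_x+2frr_{xx}-4fr_x^2,
\]
and hence
\begin{equation}
\tau_c+(r^2f)_{xx}=\tau_q+6\,r_x(rf)_x .
\label{identity}
\end{equation}

\section{Entropy of the quantum fields inside a sphere}
\label{cones}

The generalized entropy of a ball is the sum of its area entropy, the von Neumann entropy of the fields inside it, and the Wald term $-2\pi\sum_i\xi_i\int\langle\phi_i^2\rangle dA$ \cite{Wall,QFC}. As in all semiclassical treatments, we take the regulator dependence of this sum to be local on the sphere and absorbed in the gravitational couplings \cite{SU,QFC}.

Consider a ball whose causal diamond has as future boundary the part $x>x_0$ of an ingoing cone. For every $k$, the rescaled metric $\hat g=g/r^2$ is locally $AdS_2\times S^2$. In this metric the cone does not expand, its cuts are unit spheres, and $x$ is affine. The fields $\psi_i=r\phi_i$ are conformally coupled to $\hat g$, with mass matrix $U=r^2{\cal M}^2$.

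The values of $\psi_i$ on the cone generate the scalar observables of the diamond \cite{Wall,DPP}. Their commutator,
\[
[\psi_i(x,{\bf n}),\partial_{x'}\psi_j(x',{\bf n}')]=\tfrac i2\,\delta_{ij}\,\delta(x-x')\,\delta^2({\bf n},{\bf n}'),
\]
does not involve $U$. We may therefore define a reference state $\sigma$ by giving the cone data the correlations they have in the conformal vacuum of the theory with $U=0$. Its modular Hamiltonian is then that of the massless theory \cite{CHM,Wall,CTT2}:
\begin{equation}
K=2\pi\!\int\! d^2{\bf n}\!\int_{x_0}^\infty\!\!(x-x_0)\Big[\sum_i\!:\!(\partial_x\psi_i)^2\!:+\,\hat T^{CFT}_{xx}\Big]dx .
\label{K}
\end{equation}
The state $\sigma$ is invariant under translations of $x$, which have a positive generator and nest the algebras of the successive diamonds.

For such a family of algebras the relative entropy $S_{rel}(x_0)=S(\omega\|\sigma)$ has two known properties. It is non-increasing in $x_0$, by monotonicity under restriction \cite{OP}. It is also convex in $x_0$. This is the quantum null energy condition, proved in \cite{CF} for states with a finite-energy purification and in Theorem 1 of \cite{Faulkner} for all normal states.

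We next relate $\langle K\rangle$ to the stress tensor that appears in the Friedmann equations. Take two points of the cone on generators separated by a small angle $\theta$. Their geodesic distance in $\hat g$ is $\theta$, whatever the values of $x$ and $x'$. By the Hadamard expansion \cite{DF}, the two-point functions of $\omega$ and $\sigma$, summed over $i$, differ by
\begin{eqnarray}
G(x,x')&=&\frac{\ln\theta}{8\pi^2}\,\bar U(x,x')+w(x,x')+o(1),\nonumber\\
\bar U(x,x')&=&\int_0^1{\rm tr}\,U\big(x+u(x'-x)\big)\,du ,
\end{eqnarray}
with $w$ smooth. On the cone the conformal stress tensor of a scalar is $(\partial_x\psi)^2-\frac16\partial_x^2(\psi^2)$. Its point-split expectation value is thus
\begin{equation}
\partial_x\partial_{x'}G\big|_{x'=x}-\frac16\frac{d^2}{dx^2}G(x,x).
\label{pointsplit}
\end{equation}
The logarithm cancels here, because $\int_0^1u(1-u)\,du=\frac16$. So (\ref{pointsplit}) tends to the renormalized null stress tensor in the metric $\hat g$, up to a scheme-dependent multiple of $({\rm tr}\,U)_{xx}$.

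In our scheme, the Weyl transformation back to $g$ adds just two terms. One is the vacuum stress tensor, which we have subtracted. The other is proportional to $g_{ab}\,{\rm tr}{\cal M}^4$ and has no null-null component. The renormalized null stress tensor in $\hat g$, including the conformal sector, is therefore $\tau_c$.

Insert this in (\ref{K}) and integrate the total derivatives by parts. The apex does not contribute, since $r$ falls as $1/x$ there. We obtain
\begin{equation}
\langle K\rangle=8\pi^2\!\int_{x_0}^\infty\!(x-x_0)\,\tau_c\,dx+\frac{4\pi^2}{3}G(x_0,x_0)+c\,{\rm tr}\,U(x_0),
\label{Kexp}
\end{equation}
with $c$ a pure number. The second term is the familiar boundary term of a scalar field \cite{CTT1,boundary}. It is cancelled exactly, logarithm included, by the $\xi_i=\frac16$ part of the Wald term. The rest of the Wald term is $8\pi^2r^2f$.

Now use $S(\omega)=S(\sigma)+\langle K\rangle-S_{rel}$ \cite{Casini}. The entropy $S(\sigma)$ is that of the conformal vacuum, which after renormalization is $-4\alpha\ln r$ plus a constant \cite{CHM,Gong}. Dropping the constant,
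\begin{eqnarray}
S_{gen}&=&8\pi^2r^2-4\alpha\ln r+S_m,\label{Sgen}\\
S_m&=&8\pi^2\Big[\int_{x_0}^\infty\!(x-x_0)\,\tau_c\,dx+r^2f\Big]-S_{rel}.
\label{Sm}
\end{eqnarray}

We have omitted a possible finite term $c'\,{\rm tr}\,U$. By dimensional analysis it is the only mass-dependent local term that the regulator can leave. Such ambiguities are fixed by the behavior of the entropy near a Killing horizon \cite{Wall15}, where $S_{gen}$ must be constant to first order in a perturbation of the vacuum. To that order $S_{rel}$ and $(\rho+p)_{DE}$ vanish. By (\ref{ray}) and (\ref{identity}), the second derivative of $8\pi^2r^2-4\alpha\ln r$ then cancels that of $S_m$, so (\ref{Sgen}) has the required property. But ${\rm tr}\,U$ can vary at first order, through $\Phi$. Hence $c'=0$.

Differentiating (\ref{Sm}) twice and using (\ref{identity}) gives
\begin{equation}
(S_m+S_{rel})_{xx}=8\pi^2\left[\tau_q+6\,r_x(rf)_x\right],
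\label{second}
\end{equation}
while $(S_m+S_{rel})_x$ vanishes at the apex. Suppose that $\rho+p\geq0$, so that $\tau_q\leq\tau$ by (\ref{qbound}). Monotonicity and convexity of $S_{rel}$ then yield, respectively,
\begin{eqnarray}
(S_m)_x&\geq&-8\pi^2\int_x^\infty\left[\tau+6\,r_x(rf)_x\right]dx,\label{I}\\
(S_m)_{xx}&\leq&8\pi^2\left[\tau+6\,r_x(rf)_x\right],\label{II}
\end{eqnarray}
the second in the sense of distributions.

The same entropy can be computed on the past boundary of the diamond, which is an outgoing cone. Time reversal of the argument gives (\ref{second}) again, with $S_{rel}$ convex. So (\ref{II}) holds on outgoing rays as well. If the past apex would precede the big bang, we continue $a^2{\cal M}^2$ smoothly to earlier conformal times, altering it only before the times of interest. This changes neither the state of the balls considered nor their entropy.

\section{Generalized Second Law of Thermodynamics}
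\label{gsl}

Fix a time $t$. In this section $a$, $H$, $r_A$, $\epsilon$, $\Omega$ and $S_A$ refer to that time, and a prime on $t$, $a$ or $\rho+p$ marks a value at another point of a ray. On the two light rays through the horizon sphere we use the dimensionless parameter
\begin{equation}
s=\frac{2Hr_A^2}{a}\,(x-x_A),
\end{equation}
so that $D_\pm=2H\,d/ds$ at the horizon. We make two assumptions.

(A) \emph{Dilution.} At time $t$ we have $\rho+p>0$, and for some $0\leq n\leq4$ and all $t'\geq t$,
\begin{equation}
0\leq(\rho+p)'\leq(\rho+p)\,(a/a')^n .
\label{A}
\end{equation}

(B) \emph{Semiclassicality.} There is a $\delta>0$ with $\sqrt\delta\,(10+\epsilon\Omega)\leq1$ such that $|f|\leq\delta$ on the ingoing ray from the horizon to the center, and
\begin{equation}
|f|\leq\delta,\qquad |S_m|\leq\delta S_A
\label{B}
\end{equation}
on the segment $0\leq s\leq\sqrt\delta$ of the outgoing ray.

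Condition (B) says that matter makes only a small correction to Newton's constant and to the area entropy. It assumes nothing about the sign of $S_m$ or of its derivatives. For a total equation of state stiffer than radiation, $\epsilon>2$, we require in addition that (\ref{B}) hold on the segment $-\sqrt\delta\leq s\leq0$ of the ingoing ray, and that $(\rho+p)'/a'^2$ lie there between zero and twice its value at $t$.

We begin with the ingoing direction. By (A), $r$ is a concave function of $\lambda$, with $r_\lambda=0$ and $r_{\lambda\lambda}<0$ at the horizon. Since $\lambda$ is unbounded, the ray reaches the center, and $r\leq r_A$ along it. Thus (\ref{I}) applies. Integration by parts and (\ref{ray}) give
\[
\int_{x_A}^\infty r_x(rf)_x\,dx=-\int_{x_A}^\infty f\Big(2r_x^2-\frac\tau2\Big)dx ,
\]
with no boundary terms, because $r_x=0$ at the horizon and $r\to0$ at the apex. The same identity with $f=1$ shows that $\int r_x^2\,dx=\frac16\int\tau\,dx$. The term with $f$ in (\ref{I}) is therefore at most $6\delta(\frac13+\frac12)\int\tau\,dx=5\delta\int\tau\,dx$. Using $dx=|d\chi|/h^2$ and $D_-=(a/r_A^2)\,d/dx$, we find
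\begin{equation}
D_-S_m\geq-(1+5\delta)\,\frac{8\pi^2a}{r_A^2}\int_0^{\chi_A}r^4(\rho+p)'\,d\chi .
\label{flux}
\end{equation}

Let $u=h(\chi)/h(\chi_A)$, so that $r/a'=u\,r_A/a$. Then (\ref{A}), together with $r\leq r_A$ and $n\leq4$, implies
\begin{equation}
r^4(\rho+p)'\leq r^{4-n}(ur_A)^n(\rho+p)\leq r_A^4\,u^n(\rho+p).
\label{pointwise}
\end{equation}
We change the integration variable to $u$, using $h'(\chi_A)=\Omega^{-1/2}$ and $kh^2(\chi_A)=1-1/\Omega$. Comparison with (\ref{SA}) gives
\begin{eqnarray}
D_-S_m&\geq&-(1+5\delta)\,J_n(\Omega)\,\dot S_A,\label{in}\\
J_n(\Omega)&=&\int_0^1\frac{\Omega\,u^n\,du}{\sqrt{u^2+\Omega(1-u^2)}} .\label{J}
\end{eqnarray}
The function $J_n$ increases with $\Omega$, and $J_n(1)=1/(n+1)$. For $\Omega\geq1$ it lies between $\sqrt\Omega/(n+1)$ and $\Omega/(n+1)$.

We turn to the outgoing direction, where monotonicity has the wrong sign and we use convexity. Put $y=r/r_A$, $s_0=\sqrt\delta$ and
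\[
z=\frac{\epsilon\Omega}{2}\,y^6\,\frac{(\rho+p)'/a'^2}{(\rho+p)/a^2}\geq0 .
\]
Equations (\ref{ray}) and (\ref{II}) become
\begin{eqnarray}
&&yy_{ss}=2y_s^2-\frac z2,\qquad \Big(\frac1y\Big)_{ss}=\frac{z}{2y^3},\\
&&(S_m)_{ss}\leq S_A\left[z+6\,y_s(yf)_s\right].\label{IIs}
\end{eqnarray}
At the horizon $y=y_s=1$, so convexity of $1/y$ gives $y\leq1/(1-s)\leq10/9$ for $s\leq s_0$. In particular $\lambda$ stays bounded, and the whole segment lies in the spacetime.

By (A), the last factor in $z$ is at most one. As $(10/9)^6<2$, we have $z\leq\epsilon\Omega$ and $0\leq(1/y)_{ss}\leq\epsilon\Omega/2$. Since $\epsilon\Omega s_0\leq1$, it follows that $|(1/y)_s|\leq1$. Thus on the segment
\begin{equation}
y\leq\tfrac{10}{9},\qquad |y_s|\leq\tfrac54,\qquad 0\leq z\leq\epsilon\Omega .
\label{segment}
\end{equation}
Integrating (\ref{IIs}) twice,
\begin{equation}
S_m(s_0)-S_m(0)\leq s_0(S_m)_s(0)+S_A\Big(\frac{\epsilon\Omega s_0^2}{2}+E\Big),
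\label{taylor}
\end{equation}
where $E=6\int_0^{s_0}(s_0-s)\,y_s(yf)_s\,ds$. An integration by parts removes the derivative of $f$:
\[
\frac E6=-s_0\,yy_sf\big|_0+\int_0^{s_0}f\,[\,yy_s-(s_0-s)\,yy_{ss}\,]\,ds .
\]
From (\ref{segment}), $|yy_s|<1.4$ and $|yy_{ss}|<3.2+\epsilon\Omega/2$. Hence
\[
|E|\leq6\delta s_0\Big[2.4+1.6\,s_0+\frac{\epsilon\Omega s_0}{4}\Big]<18\,\delta s_0<2\delta .
\]
By (\ref{B}), the left side of (\ref{taylor}) is at least $-2\delta S_A$. Solving for the derivative at the horizon gives
\begin{equation}
D_+S_m\geq-4\nu HS_A,\qquad \nu=\sqrt\delta\,\Big(2+\frac{\epsilon\Omega}{4}\Big).
\label{out}
\end{equation}
In view of (\ref{SA}), this says that $\frac\epsilon2D_+S_m\geq-\nu\dot S_A$.

For $\epsilon>2$ the coefficient of $D_-$ in (\ref{split}) is negative, and we need an upper bound on $D_-S_m$. On the past segment of the ingoing ray we have $y_s(0)=0$ and $y\leq1$, and the last factor in $z$ is at most two. Again $z\leq\epsilon\Omega$ and $(1/y)_{ss}\leq\epsilon\Omega/2$, so (\ref{segment}) holds. The same calculation with $s\to-s$ gives $D_-S_m\leq4\nu HS_A$. Therefore $(1-\frac\epsilon2)D_-S_m\geq-\nu\dot S_A$ in this case.

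It remains to add the contributions. On the horizon, the first two terms of (\ref{Sgen}) change at the rate $(1-2\alpha/S_A)\dot S_A$. Combining this with (\ref{split}), (\ref{in}) and (\ref{out}), we arrive at our main result. Under assumptions (A) and (B),
\begin{widetext}
\begin{equation}
\dot S_{gen}\geq\dot S_A\times
\begin{cases}
\displaystyle 1-\Big(1-\frac\epsilon2\Big)(1+5\delta)\,J_n(\Omega)-\nu-\frac{2\alpha}{S_A}, & 0<\epsilon\leq2,\\[3mm]
\displaystyle 1-2\nu-\frac{2\alpha}{S_A}, & \epsilon>2 .
\end{cases}
\label{main}
\end{equation}
\end{widetext}
The quantum state, the masses and the interaction enter only through (A) and (B). No expansion around a stationary geometry has been made.

For a flat or open universe with $p\leq\rho/3$ we have $J_n\leq1/(n+1)$, $\nu\leq\frac52\sqrt\delta$ and $5\delta\leq\frac12\sqrt\delta$. So
\begin{equation}
\dot S_{gen}\geq\Big(\frac{n}{n+1}-3\sqrt\delta-\frac{2\alpha}{S_A}\Big)\dot S_A .
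\label{flat}
\end{equation}
The generalized entropy thus increases strictly for any $n>0$, once $\delta$ and $\alpha/S_A$ are small compared with $n^2$ and $n$ respectively. In a closed universe the same conclusion holds, for small enough corrections, whenever $J_n(\Omega)<1$. A sufficient condition for this is $\Omega<n+1$.

Assumption (A) concerns only the expansion history. Since $d\ln(\rho+p)/d\ln a=-3(1+\dot p/\dot\rho)$, it holds if $\dot p/\dot\rho\geq-1+n/3$ from time $t$ on. In terms of the effective parameters of \cite{JSS}, $\rho+p=\sum_i(1+w_i^{\rm eff})\rho_i$. If these parameters are constants not below $-1$, and not all equal to $-1$, then (A) holds with some $n>0$.

For a $\Lambda$CDM history $n=3$, and the total entropy grows at essentially three quarters or more of the horizon rate. The equilibrium formula (\ref{old}) equals $\epsilon\dot S_A$, so at late times, where $\epsilon\to0$, it falls far below the true rate. As for the size of $\delta$, the photon entropy inside our horizon is roughly $10^{-34}S_A$ \cite{Egan}. A field of mass $m$ is expected to add terms of order $m^2$ and $H^2/m^2$ in our units, which are small between the Hubble and Planck scales.

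Let us now show that the coefficient $1-J_n$ cannot be improved. We work to leading order in Newton's constant on de Sitter space. There the apparent horizon is a Killing horizon, $d/dt=D_-$, and the de Sitter vacuum restricts to $\sigma$ \cite{KW}. Take one conformally coupled scalar, so that $f=0$. Let $\omega_1$ be the coherent state built on one of the following homogeneous solutions.

For $k=0$ and $2<n\leq4$, take $M^2=\frac14(n-2)(4-n)H^2$ and $\phi\propto a^{-n/2}$. This has $\rho+p=\frac1{12}n(n-2)H^2\phi^2\propto a^{-n}$. For $k=1$, take $M^2=0$ and $\phi\propto a^{-1}\cos\eta$, with $\eta$ the conformal time. This has $\rho+p\propto a^{-4}$. In both cases $S(\omega_1\|\sigma)=8\pi^2\int(x-x_0)\psi_x^2\,dx$ is finite.

Consider the mixture $\omega_\gamma=(1-\gamma)\sigma+\gamma\,\omega_1$. Since $r=r_A$ along the ray, (\ref{pointwise}) is an equality, and so
\begin{equation}
S_{gen}\big|_{t_1}^{t_2}=\int_{t_1}^{t_2}(1-J_n)\,\dot S_A\,dt+S_{rel}(t_1)-S_{rel}(t_2).
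\label{sharp}
\end{equation}
The integral is proportional to $\gamma$. The last two terms together lie between zero and $S_{rel}(t_1)$. Donald's identity \cite{OP} gives
\[
S(\omega_\gamma\|\sigma)\leq\gamma\left[S(\omega_1\|\sigma)-S(\omega_1\|\omega_\gamma)\right],
\]
and lower semicontinuity of the relative entropy shows that the right side is $o(\gamma)$. The bound (\ref{main}) is therefore saturated as $\gamma\to0$. In particular, $n/(n+1)$ is optimal for $2<n\leq4$, which includes the $\Lambda$CDM value $3/4$.

The closed example has a further consequence. Near the throat of de Sitter space $\Omega\to\infty$, and $J_4\geq\sqrt\Omega/5$ exceeds one. The elementary integral (\ref{J}) places the crossing at $\Omega\approx7.8$. Above this value, (\ref{sharp}) is negative for small $\gamma$. The law thus fails on the apparent horizon of an expanding universe whose matter obeys the null energy condition. The independence of the curvature found in (\ref{old}) does not survive without equilibrium.

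The sign condition in (A) cannot be dropped either. With classical phantom energy and only conformal fields, in their vacuum, we have $S_m=0$ and $\dot S_{gen}=(1-2\alpha/S_A)\dot S_A<0$. The positive value (\ref{old}) in that regime depends on assigning a varying, negative entropy to the phantom fluid.

Finally, classical fluids such as baryons can be added. They may exchange energy arbitrarily with each other and with dark energy, provided that the classical sector as a whole has $\rho+p\geq0$ and that its entropy density $s_f\geq0$ obeys $d(a^3s_f)/dt\geq0$. Inequality (\ref{qbound}) is unchanged. From $a\dot\chi_A=\epsilon-1$, the enclosed fluid entropy changes at a rate of at least $4\pi r_A^2s_f(\epsilon-1)$. This is harmless for $\epsilon\geq1$. For $\epsilon<1$ it lowers the coefficient in (\ref{main}) by $(1-\epsilon)\sqrt\Omega\,T_hs_f/(\rho+p)$, which is negligible when the enthalpy per unit entropy is far above $T_h$.

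\section{Conclusions}
\label{concl}

We have derived the generalized second law on the apparent horizon for dark energy coupled to quantum dark matter and radiation, with no assumption of thermal equilibrium. Monotonicity of relative entropy bounds the entropy lost along the ingoing light cone by the null energy on that cone. When $\rho+p$ dilutes, this loss is a definite fraction of the growth of the horizon entropy. The quantum null energy condition controls the outgoing direction.

The result is inequality (\ref{main}). It holds for any curvature, any dependence of the mass matrix on the dark energy, and any regular homogeneous and isotropic state. Its leading coefficient is attained in explicit examples. Unlike the equilibrium formula (\ref{old}), it has hypotheses on the expansion, and some are unavoidable: the law fails for phantom energy and in a sufficiently curved closed universe.

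Our treatment is semiclassical. It neglects gravitons and uses the standard renormalization of the generalized entropy. It does not cover massive fermions, self-interactions of the massive scalars, or a direct coupling of dark energy to the conformal sector. Each of these would require a new derivation of (\ref{Sm}). Given that formula and the two properties of $S_{rel}$, the argument of section \ref{gsl} would apply unchanged.

\end{document}
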